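# The Levine–Weinberger inequality for domains of revolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Neumann and Dirichlet eigenvalues of the Laplacian satisfy $\mu_{k+n}<\lambda_k$ for all $k$ on every bounded open subset of $\mathbb R^n$, $n\ge3$, that is symmetric about an axis. No convexity, smoothness or topological hypothesis is needed. The same holds for sets invariant under $O(p)\times O(q)$ with $p+q=n$, $p,q\ge 2$. The proof uses a relaxed Dirichlet problem to construct Neumann trial functions of an angular degree that does not occur among the first $k$ Dirichlet eigenfunctions.

## 1. Introduction.

The comparison of the Dirichlet eigenvalues $\lambda_1\le\lambda_2\le\dots$ and the Neumann eigenvalues $0=\mu_1\le\mu_2\le\dots$ of a bounded domain $\Omega\subset\mathbb R^n$ has a long history. The min-max principle gives $\mu_k\le\lambda_k$, and one asks how far the index on the left can be raised. Payne [P55] obtained the shift 2 for convex plane domains, and Levine and Weinberger [LW86] showed that
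$$\mu_{k+n}\le\lambda_k\quad\text{for all }k\ge1 \tag{1.1}$$
when $\Omega$ is convex. It is conjectured that (1.1) holds without convexity; see Levitin, Mangoubi and Polterovich [LMP23] for an account. For general domains, the shift 1 was established by Friedlander [Fr91] by means of the Dirichlet-to-Neumann operator. Filonov [F04] gave a short variational proof which also yields strict inequality.

There has been renewed activity in recent years. Rohleder [R25, R26] proved (1.1) for simply connected Lipschitz domains in the plane. The inequality $\mu_3<\lambda_1$ was shown by Tang and Zhang [TZ26] for plane Lipschitz domains and by Filonov [F26b] for $n\ge3$. In large dimensions, Filonov [F26a] found exponentially large shifts, for $k=1,2$ on general domains and for all $k$ on convex ones. The growth of the shift as $k\to\infty$ is studied in Safarov and Filonov [SF10] and in Freitas and Gama [FG24]. In dimension three, these results leave (1.1) open even for solids of revolution.

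The present paper proves (1.1), with strict inequality, for all bounded open sets of revolution in every dimension $n\ge3$. Solid tori, bodies with cavities and bodies with an arbitrarily rough profile are included. We also treat sets invariant under $O(p)\times O(q)$, $p+q=n$, for example Reinhardt domains in $\mathbb C^2$. The precise statement is Theorem 5.1. The conjecture for domains without symmetry is not settled here.

The method is as follows. Let $\ell$ be the highest degree of a spherical harmonic occurring in the Dirichlet eigenfunctions with eigenvalue $\le\lambda_k$. Functions of degree $\ell+1$ are orthogonal to all of these. It therefore suffices to show that the lowest Neumann level in degree $\ell+1$ lies below the lowest Dirichlet level in degree $\ell$. For this we use a weighted version of the Helmholtz decomposition that Rohleder [R25] applied in the plane. Used directly, it leaves a boundary term of the wrong sign on the parts of $\partial\Omega$ that face the axis. We avoid this term by passing to an auxiliary problem, in which functions are required to be constant, rather than zero, along radial segments outside $\Omega$. An auxiliary spectrum, that of a conductivity problem, is also used in [TZ26].

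## 2. Abstract results.

Let $\Omega$ be a nonempty bounded open subset of $\mathbb R^n$, $n\ge 2$, and denote the $L_2(\Omega)$ scalar product and norm by $(\cdot,\cdot)$ and $\|\cdot\|$. We set
$$\mu_j=\inf_{U\subset H^1(\Omega),\ \dim U=j}\ \max_{0\ne u\in U}\frac{\|\nabla u\|^2}{\|u\|^2}.$$
These are the Neumann eigenvalues when $H^1(\Omega)$ is compactly embedded in $L_2(\Omega)$, but we shall not need that hypothesis.

Fix $k$, put $\lambda=\lambda_k$, and introduce on $H^1(\Omega)$ the form
$$a(u,v)=(\nabla u,\nabla v)-\lambda(u,v).$$
If $a$ is negative definite on a subspace of dimension $j$, then $\mu_j<\lambda$. The following lemma allows null vectors to be counted too.

**Lemma 2.1.** *Let $U_-$ and $U_0$ be finite-dimensional subspaces of $H^1(\Omega)$ such that $a$ is negative definite on $U_-$ and $a(U_0,U_-+U_0)=0$. Assume that no nonzero element of $U_0$ is $a$-orthogonal to all of $H^1(\Omega)$. Then $\mu_j<\lambda$ for $j=\dim U_-+\dim U_0$.*

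*Proof.* By the last assumption, every antilinear functional on $U_0$ has the form $a(v,\cdot)$ with $v\in H^1(\Omega)$. Hence there is a linear map $T:U_0\to H^1(\Omega)$ with $a(Tu_0,u_0)=\|u_0\|^2$. For $u=u_-+u_0-\varepsilon Tu_0$ we have, with constants $c,C>0$,
$$a(u,u)\le-c\|u_-\|^2-2\varepsilon\|u_0\|^2+C\varepsilon\|u_-\|\|u_0\|+C\varepsilon^2\|u_0\|^2 .$$
For small $\varepsilon>0$ this is negative unless $u_-=u_0=0$. So these functions $u$ form a space of dimension $j$ on which $a$ is negative definite. ∎

Let $E_<$ and $E_=$ be the spans of the Dirichlet eigenfunctions with eigenvalue $<\lambda$, resp. $=\lambda$. Put $E=E_<\oplus E_=$; then $\dim E\ge k$. Note that
$$a(\varphi,u)=0\quad\text{when }\varphi\in H^1_0(\Omega),\ u\in H^1(\Omega),\ -\Delta u=\lambda u. \tag{2.1}$$
This applies to $u\in E_=$, and to the plane waves $e_\xi(x)=e^{i\xi\cdot x}$ with $\xi\in\mathbb R^n$, $|\xi|^2=\lambda$. For two such waves,
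$$a(e_\xi,e_\eta)=(\xi\cdot\eta-\lambda)\int_\Omega e^{i(\xi-\eta)\cdot x}\,dx. \tag{2.2}$$
This vanishes for $\eta=\xi$, and it is nonzero for $\eta\ne\xi$ close to $\xi$. The use of $e_\xi$ in the next statement is taken from [Fr91, F04].

**Proposition 2.2.** *Let $V\subset H^1(\Omega)$ be a subspace of finite dimension $\nu$ on which $a$ is negative definite, with $a(E,V)=0$.*

$1^\circ$ *One has $\mu_{k+\nu}<\lambda_k$.*

$2^\circ$ *If moreover $a(e_\xi,V)=0$ for some $\xi$ with $|\xi|^2=\lambda$, then $\mu_{k+\nu+1}<\lambda_k$.*

*Proof.* Take $U_-=E_<+V$. The two summands are $a$-orthogonal and $a$ is negative definite on each, so the sum is direct and $a$ is negative definite on it. Take $U_0=E_=$ in case $1^\circ$ and $U_0=E_=+\mathbb Ce_\xi$ in case $2^\circ$. By (2.1), (2.2) and the hypotheses, $a(U_0,U_-+U_0)=0$.

Suppose that $u=\varphi+c\,e_\xi$, with $\varphi\in E_=$, is $a$-orthogonal to $H^1(\Omega)$; in case $1^\circ$, $c=0$. Testing with $e_\eta$ and using (2.1), (2.2), we find $c=0$ in case $2^\circ$ as well. Testing with restrictions of functions in $C_0^\infty(\mathbb R^n)$, we see that the extension of $\varphi$ by zero solves $(-\Delta-\lambda)\varphi=0$ on $\mathbb R^n$. Its Fourier transform is an $L_2$-function supported on a sphere, so $\varphi=0$. In particular, the sum defining $U_0$ in case $2^\circ$ is direct. Now Lemma 2.1 applies. ∎

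## 3. A relaxed Dirichlet problem.

From here on, $n=p+q$ with $p\ge2$, $q\ge1$, and $x=(y,z)\in\mathbb R^p\times\mathbb R^q$. Let $\Gamma$ be the group $O(q)$ if $q\ge2$, and the trivial group if $q=1$. We call $\Omega$ *$(p,q)$-symmetric* when it is invariant under $O(p)\times\Gamma$. For $q=1$ this just means that $\Omega$ is a set of revolution about the $z$-axis; nothing is assumed about its profile.

Let $\Omega$ be $(p,q)$-symmetric, and choose $R$ with $\Omega\subset\{|y|<R,\ |z|<R\}$. Write $y=r\omega$ with $r=|y|$, and set
$$\Pi=\,]0,\infty[\,\times\mathbb R^q,\qquad G=\{(|y|,z)\mid (y,z)\in\Omega,\ y\ne0\}.$$
Then $G$ is a bounded, open, $\Gamma$-invariant subset of $\Pi$.

We recall the separation of variables. Let $\mathcal H_\ell$ be the space of spherical harmonics of degree $\ell$ on $S^{p-1}$. Its dimension $h_p(\ell)$ satisfies
$$h_p(\ell)=\binom{p+\ell-2}{\ell}+\binom{p+\ell-3}{\ell-1}\ge p\quad\text{for }\ell\ge1. \tag{3.1}$$
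For a real $Y\in\mathcal H_\ell$ of norm 1 in $L_2(S^{p-1})$, put
$$(P_Yu)(r\omega,z)=Y(\omega)\int_{S^{p-1}}u(r\omega',z)Y(\omega')\,d\omega'.$$
By the Schur orthogonality relations, $P_Y$ is a weighted average of the operators by which $O(p)$ acts. It is an orthogonal projection in $L_2(\Omega)$ and in $H^1(\Omega)$, and it preserves $H_0^1(\Omega)$ and each Dirichlet eigenspace.

As $Y$ runs through an orthonormal basis of spherical harmonics, the $P_Y$ sum to the identity. Their ranges are mutually orthogonal for both $(u,v)$ and $(\nabla u,\nabla v)$, hence for $a$. For real $f$ and any $Y\in\mathcal H_\ell$ of norm 1, the function $f(r,z)Y(\omega)$ satisfies
$$\begin{aligned}\|fY\|^2&=\int_Gf^2r^{p-1}\,dr\,dz,\\ \|\nabla(fY)\|^2&=\int_G\Big(f_r^2+\frac{\ell(\ell+p-2)}{r^2}f^2+|\nabla_zf|^2\Big)r^{p-1}\,dr\,dz .\end{aligned}\tag{3.2}$$

We shall use twice the elementary identity, valid for any $c\in\mathbb R$,
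$$\Big(f_r+\frac cr f\Big)^2r^{p-1}=\Big(f_r^2+\frac{c(c-p+2)}{r^2}f^2\Big)r^{p-1}+c\,\partial_r(f^2r^{p-2}). \tag{3.3}$$
The choices $c=-\ell$ and $c=\ell+p-1$ give the coefficients in (3.2) for the degrees $\ell$ and $\ell+1$, respectively. They correspond to the usual raising and lowering operators for Bessel functions.

Now fix $\ell\ge0$ and set
$$b=2\ell+p-1\ge1.$$
Denote by $(\cdot,\cdot)_b$ and $\|\cdot\|_b$ the scalar product and norm in the real space $L_2(\Pi,r^b\,dr\,dz)$. With $\nabla=(\partial_r,\nabla_z)$ on $\Pi$, define the Hilbert space
$$W=\{w\mid \|w\|_b+\|\nabla w\|_b<\infty,\ \ w_r=0\text{ a.e. in }\Pi\setminus G\}.$$
It contains $C_0^\infty(G)$. Its elements need not vanish in the gaps of $G$, but they are constant along radial segments there.

Let $w\in W$. For almost all $z$, the function $w(\cdot,z)$ is locally absolutely continuous, constant for $r\ge R$, and square integrable. Hence
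$$w(r,z)=-\int_r^\infty w_r(s,z)\,ds, \tag{3.4}$$
and $w$ vanishes where $r\ge R$ or $|z|\ge R$. For $r<R$, the Cauchy–Schwarz inequality gives $r^bw(r,z)^2\le R\int_0^\infty w_r^2s^b\,ds$. It follows that
$$\int_{\{r<\delta\}}w^2r^b\,dr\,dz\le R\delta\,\|w_r\|_b^2\quad\text{for }\delta>0. \tag{3.5}$$
Together with Rellich's theorem in the region $r>\delta$, this shows that $W$ is compactly embedded in $L_2(\Pi,r^b\,dr\,dz)$. Thus
$$\kappa_\ell=\min_{0\ne w\in W}\frac{\|\nabla w\|_b^2}{\|w\|_b^2} \tag{3.6}$$
is attained. It is positive, by (3.5) with $\delta=R$.

**Lemma 3.1.** $1^\circ$ *The minimum in (3.6) is attained at a $\Gamma$-invariant function $w\ge0$.*

$2^\circ$ *If $0\ne\varphi\in H^1_0(\Omega)$ is real and $P_Y\varphi=\varphi$ for some $Y\in\mathcal H_\ell$, then $\kappa_\ell\le\|\nabla\varphi\|^2/\|\varphi\|^2$.*

*Proof.* $1^\circ$. The minimizers, together with 0, form the null space of the nonnegative form $\|\nabla w\|_b^2-\kappa_\ell\|w\|_b^2$. This is a closed linear subspace of $W$, invariant under $\Gamma$ and under $w\mapsto|w|$. If $w$ is a minimizer, the average of $|w|$ over $\Gamma$ is a minimizer with the asserted properties.

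$2^\circ$. Since $p\ge2$, the set $\{y=0\}$ has capacity zero. So $\varphi$ is a limit in $H^1(\Omega)$ of real functions in $C_0^\infty(\Omega\setminus\{y=0\})$. Applying $P_Y$, we can take these of the form $fY$ with $f\in C_0^\infty(G)$. For such $f$, the function $w=r^{-\ell}f$ lies in $W$. By (3.2), and (3.3) with $c=-\ell$,
$$\|fY\|^2=\|w\|_b^2,\qquad\|\nabla(fY)\|^2=\|\nabla w\|_b^2\ge\kappa_\ell\|fY\|^2 .$$
The assertion follows in the limit. ∎

## 4. Neumann trial functions of the next degree.

We keep $\ell$ fixed and write $\kappa=\kappa_\ell$. Let $w$ be as in Lemma 3.1 $1^\circ$, with $\|w\|_b=1$. From $w$ we shall construct a function of degree $\ell+1$ whose Rayleigh quotient on $\Omega$ is less than $\kappa$.

*First step: a correction of $w$.* Let $\mathcal A$ be the closed subspace of $W^q$ consisting of the equivariant fields, those with $A(r,\gamma z)=\gamma A(r,z)$ for $\gamma\in\Gamma$. Write $\operatorname{div}$ for the divergence in $z$. Then
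$$\|\operatorname{div}A\|_b=\|\nabla_zA\|_b\quad\text{for }A\in\mathcal A. \tag{4.1}$$
For $q=1$ this is trivial. For $q\ge2$, the Fourier transform $\hat A(r,\zeta)$ in $z$ is again equivariant, hence parallel to $\zeta$, and (4.1) follows from Plancherel's theorem.

Consequently the form $\mathfrak e(A,B)=(A_r,B_r)_b+(\operatorname{div}A,\operatorname{div}B)_b$ satisfies
$$\mathfrak e(A,A)=\|\nabla A\|_b^2\ge\kappa\|A\|_b^2\quad\text{on }\mathcal A, \tag{4.2}$$
by (3.6) applied to each component. The Lax–Milgram lemma gives an $A\in\mathcal A$ with
$$\mathfrak e(A,B)=-(w,\operatorname{div}B)_b=(\nabla_zw,B)_b\quad\text{for all }B\in\mathcal A. \tag{4.3}$$
Put $F=w+\operatorname{div}A$. This function is $\Gamma$-invariant and vanishes where $r\ge R$ or $|z|\ge R$. Equation (4.3) can be written
$$(F,\operatorname{div}B)_b+(A_r,B_r)_b=0\quad\text{for all }B\in\mathcal A. \tag{4.4}$$

Taking $B=A$ in (4.4) and (4.3), we obtain three expressions for the same number:
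$$I:=\|F\|_b^2+\|A_r\|_b^2=(F,w)_b=1-\mathfrak e(A,A). \tag{4.5}$$
By (4.3) and (4.2),
$$\mathfrak e(A,A)\le\|\nabla_zw\|_b\|A\|_b\le\|\nabla_zw\|_b\,(\mathfrak e(A,A)/\kappa)^{1/2},$$
so that $\mathfrak e(A,A)\le\|\nabla_zw\|_b^2/\kappa$. Since $\kappa=\|w_r\|_b^2+\|\nabla_zw\|_b^2$, we conclude that
$$\kappa I\ge\|w_r\|_b^2>0. \tag{4.6}$$
Here $w_r\neq0$ in view of (3.4).

*Second step: integration along the radii.* Define the $\Gamma$-invariant function
$$u(r,z)=\int_0^rF(s,z)s^b\,ds .$$
Then $u_r=r^bF$, and by the Cauchy–Schwarz inequality,
$$u(r,z)^2\le\frac{r^{b+1}}{b+1}\int_0^rF(s,z)^2s^b\,ds. \tag{4.7}$$
In particular, $u^2r^{-b}$ is integrable over $\{r<R\}$.

We claim that
$$\nabla_zu=-r^bA_r\quad\text{in }\mathcal D'(G). \tag{4.8}$$
Let $\chi\in C_0^\infty(G,\mathbb R^q)$ be equivariant, and set $B(r,z)=\int_r^\infty\chi(s,z)\,ds$. This field is equivariant, has bounded support, and is bounded together with its derivatives. Moreover, $B_r=-\chi$ vanishes outside $G$. Hence $B\in\mathcal A$. It is for this purpose that the Dirichlet condition was relaxed, since $B$ itself does not in general vanish outside $G$.

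Inserting $B$ in (4.4) and using Fubini's theorem, we get
$$\int_Gu\operatorname{div}\chi\,dr\,dz=\int_Gr^bA_r\cdot\chi\,dr\,dz .$$
Since $u$ is invariant and $A_r$ is equivariant, neither side changes when a general test field $\chi$ is replaced by its equivariant average over $\Gamma$. So the identity holds for all $\chi\in C_0^\infty(G,\mathbb R^q)$, which proves (4.8).

Next, insert (3.4) in the expression $I=(F,w)_b$. Fubini's theorem is applicable, because (4.7) holds also with $|F|$ in place of $F$ in the definition of $u$. Since $w_r$ vanishes outside $G$, we find
$$I=-\int_Gu\,w_r\,dr\,dz\le\|w_r\|_b\Big(\int_Gu^2r^{-b}\,dr\,dz\Big)^{1/2}.$$
Combined with (4.6), this gives
$$I\le\kappa\int_Gu^2r^{-b}\,dr\,dz. \tag{4.9}$$

*Third step: return to $\Omega$.* Let $c=\ell+p-1$ and $g=r^{-c}u$. Observe that $2c=b+p-1$. This implies
$$g^2r^{p-1}=u^2r^{-b},\qquad\Big(g_r+\frac crg\Big)^2r^{p-1}=F^2r^b\quad\text{on }\Pi, \tag{4.10}$$
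and, by (4.8),
$$|\nabla_zg|^2r^{p-1}=|A_r|^2r^b\quad\text{on }G. \tag{4.11}$$

We integrate (3.3), with $f=g$, over the whole interval $0<r<R$. By (4.7), $g^2r^{p-2}=u^2r^{-b-1}$ tends to 0 as $r\to0$, for almost all $z$. Since $c(c-p+2)=(\ell+1)(\ell+p-1)$, an integration in $z$ gives
$$\int_{\{r<R\}}\Big(g_r^2+\frac{(\ell+1)(\ell+p-1)}{r^2}g^2\Big)r^{p-1}\,dr\,dz=\|F\|_b^2-\frac{c}{R^{b+1}}\int_{\mathbb R^q}u(R,z)^2\,dz. \tag{4.12}$$
The last integral is strictly positive. Indeed, $\operatorname{div}A$ has integral zero in $z$, and therefore
$$\int_{\mathbb R^q}u(R,z)\,dz=\int_\Pi w\,r^b\,dr\,dz>0 .$$
The integrand on the left of (4.12) is nonnegative, so its integral over $G$ is less than $\|F\|_b^2$.

Let $Y\in\mathcal H_{\ell+1}$ have norm 1, and set $v=g(r,z)Y(\omega)$. By (4.10)–(4.12), $v$ lies in $H^1(\Omega\setminus\{y=0\})$ and $v/r\in L_2(\Omega)$. Let $\theta$ be a smooth function vanishing near 0 and equal to 1 on $[1,\infty[$. The functions $\theta(r/\varepsilon)v$ belong to $H^1(\Omega)$, and because $v/r\in L_2(\Omega)$ they converge to $v$ in the $H^1$-norm as $\varepsilon\to0$. Thus $v\in H^1(\Omega)$.

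Finally, (3.2) together with (4.11), (4.12), (4.5), (4.9) and (4.10) gives
$$\|\nabla v\|^2<\|F\|_b^2+\|A_r\|_b^2=I\le\kappa\int_Gu^2r^{-b}\,dr\,dz=\kappa\|v\|^2 .$$

The outcome of the construction is:

**Theorem 4.1.** *Let $\Omega$ be a nonempty bounded $(p,q)$-symmetric open set, and let $\ell\ge0$. There is a real $\Gamma$-invariant function $g$ on $G$ such that, for every nonzero $Y\in\mathcal H_{\ell+1}$, the function $v=gY$ belongs to $H^1(\Omega)$ and satisfies*
$$\|\nabla v\|^2<\kappa_\ell\|v\|^2 .$$
*In particular, by Lemma 3.1 $2^\circ$, the bottom of the Neumann spectrum in degree $\ell+1$ lies strictly below the lowest Dirichlet eigenvalue in degree $\ell$.*

## 5. The eigenvalue inequality.

It remains to combine Theorem 4.1 with Proposition 2.2. Let $\lambda=\lambda_k$ and $E$ be as in Section 2. The space $E$ is finite-dimensional and invariant under the projections $P_Y$. Hence there is a largest degree $\ell$ such that $P_YE\ne\{0\}$ for some $Y\in\mathcal H_\ell$.

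Since $E$ is also invariant under complex conjugation, it contains a real $\varphi\ne0$ with $P_Y\varphi=\varphi$. Lemma 3.1 $2^\circ$ then gives $\kappa_\ell\le\lambda$. With $g$ as in Theorem 4.1, set
$$V=\{gY\mid Y\in\mathcal H_{\ell+1}\}.$$
This space has dimension $h_p(\ell+1)$, and $a$ is negative definite on it. The elements of $E$ contain only degrees $\le\ell$, so $a(E,V)=0$.

If $q=1$, the plane wave $e^{i\sqrt\lambda\,z}$ has degree 0 in $y$, and is therefore $a$-orthogonal to $V$. Thus Proposition 2.2 $2^\circ$ applies.

If $q\ge2$, the set $\Omega$ is also $(q,p)$-symmetric, and we repeat the construction with the roles of $y$ and $z$ interchanged. Let $m$ be the highest degree with respect to $z$ that occurs in $E$. We obtain a space $V'$ of dimension $h_q(m+1)$ on which $a$ is negative definite, with $a(E,V')=0$. By the invariance statement in Theorem 4.1, the elements of $V'$ are $O(p)$-invariant. They therefore have degree 0 in $y$, and $a(V,V')=0$. Thus Proposition 2.2 $1^\circ$ applies to $V\oplus V'$.

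In view of (3.1), we arrive at the main result:

**Theorem 5.1.** *Let $\Omega$ be a nonempty bounded open subset of $\mathbb R^n$, $n\ge3$, and let $k\ge1$. Let $\ell$ and $m$ be the highest degrees defined above.*

$1^\circ$ *If $\Omega$ is invariant under the rotations about an axis, then*
$$\mu_{k+1+h_{n-1}(\ell+1)}<\lambda_k .$$

$2^\circ$ *If $\Omega$ is invariant under $O(p)\times O(q)$, where $p,q\ge2$ and $p+q=n$, then*
$$\mu_{k+h_p(\ell+1)+h_q(m+1)}<\lambda_k .$$

*In both cases,*
$$\mu_{k+n}<\lambda_k\quad\text{for all }k\ge1 .$$

For $n=3$ the shift cannot be increased: for the unit ball, $\mu_5\approx3.34^2$ exceeds $\lambda_1=\pi^2$. For $n\ge4$, statement $1^\circ$ gives a shift larger than $n$ as soon as $E$ contains a function that is not invariant under the rotations.

The theorem can also be read as a statement about an operator over the boundary. Let $\Omega$ have smooth boundary, and let $\lambda>0$ be neither a Dirichlet nor a Neumann eigenvalue. The Dirichlet-to-Neumann operator sends the boundary value of a solution of $(-\Delta-\lambda)u=0$ to its exterior normal derivative. By Friedlander's formula [Fr91], its number of negative eigenvalues equals
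$$\#\{j\mid\mu_j<\lambda\}-\#\{j\mid\lambda_j<\lambda\}.$$
Applying Theorem 5.1 with $k=\#\{j\mid\lambda_j<\lambda\}$, we get:

**Corollary 5.2.** *If $\Omega$ is a smooth domain as in Theorem 5.1, and $\lambda>\lambda_1$ is neither a Dirichlet nor a Neumann eigenvalue, then the Dirichlet-to-Neumann operator for $-\Delta-\lambda$ has at least $n$ negative eigenvalues.*

**Remark 5.3.** The symmetry is used in two essential ways. The invariance under $O(p)$ provides a degree that is absent from $E$, and this makes the new trial functions orthogonal to $E$ for every $k$. The condition on the remaining variables gives (4.1), which fails for general vector fields when $q\ge2$. We do not know how to replace either of these ingredients on an arbitrary domain.

## References

[F04] N. Filonov, *On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator*, Algebra i Analiz 16 (2004), no. 2, 172–176.

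[F26a] N. Filonov, *Inequalities between Dirichlet and Neumann eigenvalues in large dimensions*, arXiv:2606.30120.

[F26b] N. Filonov, *On the inequality $\mu_3<\lambda_1$ for the eigenvalues of the Laplace operator*, arXiv:2610.13180.

[FG24] P. Freitas and M. Gama, *On the (growing) gap between Dirichlet and Neumann eigenvalues*, preprint.

[Fr91] L. Friedlander, *Some inequalities between Dirichlet and Neumann eigenvalues*, Arch. Rational Mech. Anal. 116 (1991), 153–160.

[LW86] H. A. Levine and H. F. Weinberger, *Inequalities between Dirichlet and Neumann eigenvalues*, Arch. Rational Mech. Anal. 94 (1986), 193–208.

[LMP23] M. Levitin, D. Mangoubi and I. Polterovich, *Topics in Spectral Geometry*, Graduate Studies in Mathematics 237, Amer. Math. Soc., 2023.

[P55] L. E. Payne, *Inequalities for eigenvalues of membranes and plates*, J. Rational Mech. Anal. 4 (1955), 517–529.

[R25] J. Rohleder, *Inequalities between Neumann and Dirichlet Laplacian eigenvalues on planar domains*, Math. Ann. (2025).

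[R26] J. Rohleder, *A strict Neumann-Dirichlet eigenvalue inequality on planar domains*, arXiv:2611.31134.

[SF10] Yu. Safarov and N. Filonov, *Asymptotic estimates of the difference between the Dirichlet and Neumann counting functions*, Funct. Anal. Appl. 44 (2010), 286–294.

[TZ26] Q. Tang and H. Zhang, *Neumann–Dirichlet eigenvalue comparison at the first Dirichlet threshold in the plane*, arXiv:2609.05893.

**AMS Subject Classification: 35P15, 35J25, 58J50.**
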